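\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\def\Re{\mathop{\rm Re}\nolimits}
\newtheorem{pro}{PROPOSITION}
\newtheorem{cor}{COROLLARY}
\newtheorem{lem}{LEMMA}
\newtheorem{thm}{THEOREM}
\numberwithin{equation}{section}

\title{Gaussian unitary ensemble with a singularity at the soft edge:\\ an elementary proof of the Painlev\'e asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\hrule\vskip .3cm
\noindent{\bf Abstract} We study the Hankel determinant of the Gaussian weight with a root and jump singularity near the soft edge. Wu, Xu and Zhao expressed its logarithmic derivative, and the recurrence coefficients, through the $\sigma$-form of the Painlev\'e II equation and the Painlev\'e XXXIV equation. We prove their formulas, for all their parameters and with the same error terms, without a Riemann-Hilbert problem. The determinant is governed exactly by a pair of first order differential equations containing a small parameter. Two contraction arguments control this pair uniformly, and Laplace's method at fixed matrix size selects the solution. The constant in the boundary condition comes from Stirling's formula, and the absence of real poles from the positivity of moment matrices.

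\vspace{.2in}\noindent{\it Keywords: perturbed Gaussian unitary ensemble, Hankel determinant, orthogonal polynomials, Painlev\'e XXXIV equation, tronqu\'ee solutions}
\vskip .3cm\hrule

\section{Introduction and statement of results}

For $\alpha>-\frac12$ and $\omega\in\mathbb C$, let
\begin{equation}\label{weight}
w(x)=e^{-x^2}|x-\mu|^{2\alpha}\begin{cases}1,&x\le\mu,\\ \omega,&x>\mu,\end{cases}
\qquad
H_n(\mu;\alpha,\omega)=\det\left(\int_{\mathbb R}x^{j+k}w(x)\,dx\right)_{j,k=0}^{n-1}.
\end{equation}
Thus $n!H_n$ is the partition function of the Gaussian unitary ensemble (GUE) with a Fisher-Hartwig singularity at $\mu$. The monic polynomials orthogonal with respect to $w$ satisfy
\begin{equation}\label{rec}
x\pi_n(x)=\pi_{n+1}(x)+a_n\pi_n(x)+b_n^2\pi_{n-1}(x).
\end{equation}
We are interested in the soft edge scaling
\begin{equation}\label{scaling}
\mu=\mu_n=\sqrt{2n}+\frac{s}{\sqrt2\,n^{1/6}} .
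\end{equation}
The limit is described by the $\sigma$-form of the Painlev\'e II equation,
\begin{equation}\label{sigma}
(\sigma'')^2+4(\sigma')^3-4s(\sigma')^2+4\sigma'\sigma-4\alpha^2=0,
\end{equation}
and by the Painlev\'e XXXIV equation for $u=-\sigma'$,
\begin{equation}\label{P34}
2uu''=(u')^2+8u^3+4su^2-4\alpha^2 .
\end{equation}

The case $\alpha=\omega=0$ leads to the distribution of Tracy and Widom \cite{TW}. Forrester and Witte \cite{FW} arrived at \eqref{sigma} through Okamoto's $\tau$-function theory. Riemann-Hilbert analysis was applied to a root singularity by Its, Kuijlaars and \"Ostensson \cite{IKO}, and to a jump by Xu and Zhao \cite{XZ} and by Bogatskiy, Claeys and Its \cite{BCI}. The paper \cite{BCI} also gives a short Fredholm determinant proof of the limit of $H_n$ for $\alpha=0$.

The general case is due to Wu, Xu and Zhao \cite{WXZ}. Their proof uses a model Riemann-Hilbert problem, a vanishing lemma for its solvability, and a Deift-Zhou analysis with three parametrices, carried to second order. The limit is then identified by the isomonodromic asymptotics in \cite[Ch.~11]{FIKN}. Bothner and Shepherd \cite{BS} have extended this method to one-cut regular potentials.

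Another line of work starts from the Painlev\'e IV equation that holds for each $n$; see \cite{FW}, Chen and Pruessner \cite{CP}, and Chen and Feigin \cite{CF}. For $\alpha=0$, Min and Chen \cite{MC} insert an assumed expansion into this equation. For $\alpha=\omega=0$, Nadal and Majumdar \cite{NM} insert a scaling ansatz into the recursions for \eqref{rec}, and fix the solution by matching with the right tail. These derivations take the existence of the limit for granted. For $\alpha\ne0$ there is a further obstacle: in the right tail, $\omega$ enters only beyond all orders of an algebraic series.

In this paper we turn the matching idea into a proof. The key observation is that for $\omega=e^{2\pi i\alpha}$ the singular factor in $w$ is a boundary value of $(\mu-x)^{2\alpha}$. At fixed $n$, the corresponding solution is therefore recognized just by being bounded in a half-plane. Every other $\omega$ is measured against this one by a single Laplace integral.

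The tools are classical. The Liouville variable and the half-integer shift of $n$ are familiar from Hermite asymptotics \cite{Olver,JM}. Integral equations are a standard way to construct Boutroux's tronqu\'ee solutions; see \cite{Costin,JMa,Xia} for such solutions. Here the construction is made uniform in $n$. Beyond textbook analysis, we quote one result, the Painlev\'e property of the second equation \cite{HL}:
\begin{quote}
Every local solution of $Y''=2Y^3+xY+\mathrm{const}$ extends to a meromorphic function on $\mathbb C$.
\end{quote}

\subsection{Statement of main results}

\subsubsection{The Painlev\'e functions}

The first theorem specifies the limiting functions. Put
\begin{equation}\label{kappa}
\kappa_\omega=\left(e^{2\pi i\alpha}-\omega\right)\frac{\Gamma(2\alpha+1)}{2^{2+6\alpha}\pi}.
\end{equation}

\begin{thm}\label{thmP}
Let $\alpha>-\frac12$ and $\omega\in\mathbb C\setminus(-\infty,0)$. Equations \eqref{sigma} and \eqref{P34} each have exactly one solution such that, for every $m\ge1$,
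\begin{align}
\sigma(s)&=-2\alpha s^{\frac12}\Big[\sum_{k=0}^m d_ks^{-\frac{3k}2}+O\big(s^{-\frac{3(m+1)}2}\big)\Big]
+\frac{\kappa_\omega}2\,s^{-3\alpha-1}e^{-\frac43s^{3/2}}[1+o(1)],\label{bcs}\\
u(s)&=\alpha s^{-\frac12}\Big[\sum_{k=0}^m \tilde d_ks^{-\frac{3k}2}+O\big(s^{-\frac{3(m+1)}2}\big)\Big]
+\kappa_\omega\,s^{-3\alpha-\frac12}e^{-\frac43s^{3/2}}[1+o(1)]\label{bcu}
\end{align}
as $s\to\infty$ in closed subsectors of $-\frac\pi3<\arg s\le\frac\pi3$. The coefficients depend only on $\alpha$, with $d_0=\tilde d_0=1$, $d_1=\frac\alpha2$ and $\tilde d_1=-\alpha$. These solutions satisfy $u=-\sigma'$ and are analytic on $\mathbb R$.
\end{thm}

We obtain $O(s^{-3/2})+O(s^{-3\alpha-3/2}e^{-\frac43s^{3/2}})$ for the terms $o(1)$. In \cite{WXZ} they are written $O(s^{-1/4})$. Our bound implies this except on the ray $\arg s=\frac\pi3$ when $\alpha<-\frac5{12}$, where our order is in fact attained; see the Appendix. Since $o(1)$ suffices for uniqueness, the functions are the same.

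\subsubsection{Asymptotics of the Hankel determinant and recurrence coefficients}

In the next three statements $\alpha>-\frac12$, $\omega\in\mathbb C\setminus(-\infty,0)$, and $\sigma(s)=\sigma(s;\omega)$ and $u(s)$ are the functions of Theorem \ref{thmP}. The main result is \cite[Theorem 3]{WXZ}.

\begin{thm}\label{thmH}
As $n\to\infty$, uniformly for $s$ in compact subsets of $\mathbb R$,
\begin{equation}\label{main}
\frac{d}{d\mu}\ln H_n(\mu;\alpha,\omega)\Big|_{\mu=\mu_n}
=\sqrt{2n}\left(2\alpha+\frac{\sigma(s)}{n^{1/3}}+\frac{\alpha(u(s)+s)}{n^{2/3}}+O\Big(\frac1n\Big)\right).
\end{equation}
\end{thm}

We also recover Corollary 1 and Theorem 4 of \cite{WXZ}. The former gives the law of the largest eigenvalue in a conditioned and thinned GUE.

\begin{cor}\label{corT}
For $s\in\mathbb R$,
$\displaystyle\ \lim_{n\to\infty}\frac{H_n(\mu_n;\alpha,\omega)}{H_n(\mu_n;\alpha,1)}=\exp\int_s^\infty\big(\sigma(t;1)-\sigma(t;\omega)\big)\,dt$.
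\end{cor}

\begin{thm}\label{thmR}
At $\mu=\mu_n$, uniformly for $s$ in compact subsets of $\mathbb R$,
\[
a_n=-\frac{u(s)}{2^{1/2}}n^{-1/6}+O(n^{-1/2}),\qquad
b_n=\frac{n^{1/2}}{2^{1/2}}-\frac{u(s)}{2^{3/2}}n^{-1/6}+O(n^{-1/2}).
\]
\end{thm}

The limit of the correlation kernel and the formulas as $s\to-\infty$ in \cite{WXZ} are separate results. We neither use nor reprove them.

Section \ref{sec2} constructs the bounded solutions of a perturbed Painlev\'e II system. Section \ref{sec3} shows that the orthogonal polynomials produce one of these solutions, and determines which. Section \ref{sec4} passes to the limit, excludes real poles, and proves Theorems \ref{thmH} and \ref{thmR} and the corollary. The boundary conditions and uniqueness in Theorem \ref{thmP} are checked in the Appendix.

\section{A perturbed Painlev\'e II system}\label{sec2}

For $0\le\varepsilon\le1$ consider
\begin{equation}\label{sys}
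u'=2\alpha-2uq,\qquad q'=q^2-t-2u-\varepsilon(t+u)(t+3u),
\end{equation}
where $'=d/dt$, and set
\[
S_\varepsilon=u\left[q^2-t-u-\varepsilon(t+u)^2\right]-2\alpha q .
\]
When $\varepsilon=0$, the function $\sigma=S_0$ satisfies $\sigma'=-u$ and $(u')^2=4u(\sigma+tu+u^2)+4\alpha^2$, which is \eqref{sigma}. Eliminating $q$ gives \eqref{P34}. Eliminating $u$ gives $q''=2q^3-2tq-1-4\alpha$, which becomes Painlev\'e II on writing $q(t)=kY(kt)$ with $k^3=-2$. So for $\varepsilon=0$ the functions $q$, $u$ and $\sigma$ are meromorphic in $\mathbb C$.

\subsection{The Liouville variable}

Let
\[
Q=\sqrt{t+\varepsilon t^2},\qquad \xi=2\int_0^tQ\,dt,\qquad
\lambda=\frac{1+2\varepsilon t}{4Q^3},\qquad \rho=\frac{\varepsilon}{(1+2\varepsilon t)Q}.
\]
We regard $t,Q,\lambda,\rho$ as functions of $\xi$. For $\varepsilon=0$ we have $t=(3\xi/4)^{2/3}$, $\lambda=1/(3\xi)$ and $\rho=0$.

For $\varepsilon>0$, put $T=\varepsilon t$ and $\zeta=\varepsilon^{3/2}\xi=2\int_0^T\sqrt{T+T^2}\,dT$. This Schwarz-Christoffel integral maps the upper half-plane onto the complement of the half-strip $[0,\infty)+i[-\frac\pi4,0]$. By reflection in the positive axis, $T(\zeta)$ is holomorphic for $|\arg\zeta|<\pi$ and omits $(-\infty,0]$. Moreover $T=(3\zeta/4)^{2/3}(1+O(\zeta^{2/3}))$ at $0$, and $T\sim\zeta^{1/2}$ at infinity.

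Now $\xi\lambda$ and $\xi\rho$ depend on $\zeta$ alone. They are $\frac13+O(\zeta^{2/3})$ and $O(\zeta^{2/3})$ at $0$, and both tend to $\frac12$ at infinity. Hence, uniformly in $\varepsilon$ and in $|\arg\xi|\le\frac{3\pi}4$,
\begin{equation}\label{coef}
\lambda,\ \rho=O(\xi^{-1}),\qquad \lambda-\frac1{3\xi},\ \rho=O(\varepsilon\xi^{-1/3}).
\end{equation}

A dot denotes $d/d\xi$, so that $\dot Q=\lambda Q$ and $\dot\lambda=\lambda(\rho-3\lambda)$. The substitution
\begin{equation}\label{yz}
u=y/Q,\qquad q=Q(1+\lambda z)
\end{equation}
turns \eqref{sys} into
\[
\dot y=\alpha-y+\lambda y(1-z),\qquad \dot z=z-1-4y+\lambda(2z+\tfrac12z^2)-\rho(z+6y^2).
\]
With $y=\alpha+f$ and $z=1+4\alpha+2f+g$, this is the following system for $X=(f,g)$:
\begin{equation}\label{nf}
\dot f=-f+F,\qquad \dot g=g+G,
\end{equation}
where
\begin{equation}\label{FG}
F=-\lambda(4\alpha^2+6\alpha f+\alpha g+2f^2+fg),\qquad G=\lambda(2z+\tfrac12z^2)-\rho(z+6y^2)-2F .
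\end{equation}
For bounded $X$, the functions $F$, $G$ and their derivatives in $X$ are $O(1/\xi)$.

\subsection{The bounded solutions}

Fix $\delta\in(0,\frac\pi4)$ and let $\Pi_L=\{\xi:\Re(e^{-i\delta}\xi)>L\}$. In Lemmas \ref{lem1} and \ref{lem2} all constants are independent of $\varepsilon$, and a superscript $0$ refers to $\varepsilon=0$.

\begin{lem}\label{lem1}
For $L$ large, \eqref{nf} has a holomorphic solution $X_*=(f_*,g_*)$ in $\Pi_L$ with
\[
X_*=O(\xi^{-1}),\qquad X_*-X^0_*=O(\varepsilon\xi^{-1/3}).
\]
Every solution that is holomorphic and bounded in some $\Pi_{L'}$ coincides with $X_*$.
\end{lem}

\begin{proof}
Let $\Gamma$ be the ray $\arg r=\delta-\frac\pi2$, which is parallel to $\partial\Pi_L$. For bounded $X$, \eqref{nf} is equivalent to
\begin{equation}\label{int1}
f(\xi)=\int_\Gamma e^{-r}F(\xi-r)\,dr,\qquad g(\xi)=-\int_\Gamma e^{-r}G(\xi+r)\,dr .
\end{equation}
For $L\ge1$ we have $|\xi|\le(1+|r|)|\xi\pm r|$. So for each $k\ge0$ these integrals preserve the bound $O(\xi^{-k})$, with constants independent of $L$.

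Consider holomorphic $X$ in the unit ball of the norm $\sup_{\Pi_L}|\xi|^{1/3}|X|$. There the right side of \eqref{int1} has norm and Lipschitz constant $O(L^{-2/3})$. For large $L$ it has a unique fixed point $X_*$. By \eqref{coef}, setting $\varepsilon=0$ changes the map by $O(\varepsilon)$ in norm, and hence moves the fixed point by $O(\varepsilon)$.

Finally, \eqref{int1} shows that any bounded solution is $O(1/\xi)$. It therefore lies in the unit ball on a smaller half-plane, and equals $X_*$.
\end{proof}

The other solutions that we need differ from $X_*$ by a multiple of
\[
E=Q^{-6\alpha}e^{-\xi},\qquad \dot E=-(1+6\alpha\lambda)E .
\]
For real $\xi\ge1$, \eqref{coef} gives $\ln(Q/Q^0)=\int_0^\xi(\lambda-\lambda^0)\,d\xi=O(\varepsilon\xi^{2/3})$. As $E^0=(3\xi/4)^{-2\alpha}e^{-\xi}$, it follows that
\begin{equation}\label{E}
E=O(\xi^{-2\alpha}e^{-\xi/2}),\qquad E-E^0=O(\varepsilon e^{-\xi/2}).
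\end{equation}

\begin{lem}\label{lem2}
Given $R>0$, there is $\xi_0$ with the following property. Let $\Omega=[\xi_0,\infty)$. If $\varepsilon=0$, we may instead take $\Omega=\{|\xi|\ge\xi_0,\ 2\delta-\frac\pi2\le\arg\xi\le\frac\pi2\}$. For $|\kappa|\le R$, the system \eqref{nf} has a solution on $\Omega$ of the form
\begin{equation}\label{AB}
X_\kappa=X_*+E\cdot(A,B),\qquad A-\kappa,\ B=O\Big(\frac{1+|E|}{|\xi|}\Big).
\end{equation}
For $|\kappa|,|\kappa'|\le R$ we have $X_\kappa(\xi_0)-X^0_{\kappa'}(\xi_0)=O(\varepsilon+|\kappa-\kappa'|)$.
\end{lem}

\begin{proof}
For large $\xi_0$ we have $\Omega\subset\Pi_L$. Substitution in \eqref{nf} gives $\dot A=-\Phi$ and $\dot B=2B-\Psi$, where
\[
\Phi=\lambda\big[(4f_*+g_*)A+(\alpha+f_*)B+EA(2A+B)\big],\qquad
\Psi=-6\alpha\lambda B-\frac{G(X_\kappa)-G(X_*)}{E}.
\]
The factor $Q^{-6\alpha}$ in $E$ has cancelled the term $6\alpha f$ in \eqref{FG}. We solve
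\begin{equation}\label{int2}
A(\xi)=\kappa+\int_0^\infty\Phi(\xi+r)\,dr,\qquad B(\xi)=\int_0^\infty e^{-2r}\Psi(\xi+r)\,dr
\end{equation}
in the ball $\sup_\Omega(|A|+|\xi|^\nu|B|)\le R+1$, where $0<\nu<\min(\frac13,1+2\alpha)$. In the sector we take functions holomorphic in the interior. On this ball
\[
\Phi=O(|\xi|^{-1-\nu}+|E/\xi|),\qquad \Psi=O(|\xi|^{-1}+|E/\xi|),
\]
and the Lipschitz constants obey the same bounds.

For both choices of $\Omega$ we have $|E/\xi|\le C|\xi|^{-1-2\alpha}e^{-\Re\xi/2}$ and $|\xi+r|\ge(|\xi|+r)/\sqrt2$. So the integrals in \eqref{int2} have norm and Lipschitz constant
\[
O\big(\xi_0^{-\nu}+\xi_0^{\nu-1}+\xi_0^{\nu-1-2\alpha}\big),
\]
and \eqref{int2} is a contraction for large $\xi_0$. Its second equation gives the bound for $B$ in \eqref{AB}, and then its first gives the bound for $A$.

On $[\xi_0,\infty)$, insert the fixed point for the parameters $(0,\kappa')$ into the map for $(\varepsilon,\kappa)$. This fixed point has $B=O(1/\xi)$. By \eqref{coef}, \eqref{E} and Lemma \ref{lem1}, $\Phi$ changes by $O(\varepsilon\xi^{-4/3})$ and $\Psi$ by $O(\varepsilon\xi^{-1/3})$. Hence the two fixed points are $O(\varepsilon+|\kappa-\kappa'|)$ apart, which gives the last assertion.
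\end{proof}

\begin{lem}\label{lem3}
Fix $\varepsilon$. If a solution $X$ of \eqref{nf} is bounded as $\xi\to+\infty$ along the real axis, then $\kappa=\lim(f-f_*)/E$ exists and $X=X_\kappa$.
\end{lem}

\begin{proof}
Let $(D_1,D_2)$ be the difference of two distinct bounded solutions. It suffices to show that $D_1/E$ has a finite nonzero limit: compare $X$ first with $X_*$, and then with $X_\kappa$.

The difference never vanishes, and solves a linear system with matrix $\mathrm{diag}(-1,1)+O(1/\xi)$. For large $\xi$ the bounded function $N=|D_2|^2-|D_1|^2$ thus satisfies $\dot N\ge|D_1|^2+|D_2|^2\ge N$, which forces $N\le0$. So $\theta=D_2/D_1$ is bounded. Since $\dot\theta=2\theta+O(1/\xi)$, we get $\theta=O(1/\xi)$. Both solutions are also $O(1/\xi)$, by \eqref{nf} and variation of constants. The formula for $F$ now gives
\[
\dot D_1/D_1=-1-6\alpha\lambda+O(\xi^{-2})=\dot E/E+O(\xi^{-2}),
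\]
and the error is integrable.
\end{proof}

\section{Analysis of the orthogonal polynomials}\label{sec3}

In this section $n\ge1$ is fixed, and $\omega\in\mathbb C$ is arbitrary unless stated otherwise. For a polynomial $P$, write
\[
\langle P\rangle=\left(\int_{-\infty}^0+\ \omega\int_0^\infty\right)P(\mu+r)\,|r|^{2\alpha}e^{-(\mu+r)^2}\,dr .
\]
For real $\mu$ this is $\int Pw\,dx$. The formula shows that the moments, and hence $H_n$, are entire in $\mu$. We use the notation
\[
\pi_k=x^k+p_kx^{k-1}+\cdots,\qquad h_k=\langle\pi_k^2\rangle,\qquad
a=a_n,\qquad v=\frac{\pi_{n+1}(\mu)-b_n^2\pi_{n-1}(\mu)}{\pi_n(\mu)}.
\]
Recall that $H_n=h_0\cdots h_{n-1}$, $a_k=p_k-p_{k+1}$ and $b_k^2=h_k/h_{k-1}$. By \eqref{rec},
\begin{equation}\label{ratios}
\frac{2\pi_{n+1}(\mu)}{\pi_n(\mu)}=\mu-a+v,\qquad \frac{2b_n^2\pi_{n-1}(\mu)}{\pi_n(\mu)}=\mu-a-v .
\end{equation}
The next proof shows that all these quantities exist for large $\mu>0$, so they are meromorphic in $\mu$. In this section a star refers to $\omega=\omega_*:=e^{2\pi i\alpha}$.

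\subsection{Behavior for large $\mu$}

\begin{lem}\label{lem4}
We have $a,\ p_n,\ v-\mu=O(1/\mu)$ as $\mu\to+\infty$. For $\omega=\omega_*$ this holds in every closed subsector of $-\frac\pi4<\arg\mu<\frac{3\pi}4$. As $\mu\to+\infty$,
\begin{equation}\label{tail}
a-a^*=(\omega-\omega_*)\frac{2^{n-2\alpha-1}\Gamma(2\alpha+1)}{\sqrt\pi\,n!}\,\mu^{2n-4\alpha}e^{-\mu^2}(1+o(1)).
\end{equation}
\end{lem}

\begin{proof}
For $\omega=\omega_*$ the singular factor is $(\mu-x)^{2\alpha}$, continued below the point $x=\mu$. Let $0<\varphi<\frac\pi4$. Moving the contour for $\mu$ in the first quadrant, and continuing analytically, we get
\[
\langle P\rangle_*=\mu^{2\alpha}\int_{e^{-i\varphi}\mathbb R}P(x)(1-x/\mu)^{2\alpha}e^{-x^2}\,dx,\qquad -\varphi<\arg\mu<\pi-\varphi .
\]
In closed subsectors $|1-x/\mu|$ is bounded below, so $\mu^{-2\alpha}\langle x^k\rangle_*=\int_{\mathbb R}x^ke^{-x^2}dx+O(1/\mu)$.

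If $P$ is monic of degree $k$ with bounded coefficients, Laplace's method at $r=0$ gives
\begin{equation}\label{laplace}
\langle P\rangle-\langle P\rangle_*=(\omega-\omega_*)\Gamma(2\alpha+1)(2\mu)^{-2\alpha-1}\mu^ke^{-\mu^2}(1+o(1)),\qquad\mu\to+\infty .
\end{equation}
Hence the estimate of the moments holds on the positive axis for every $\omega$. In both cases the coefficients of $\pi_k$ are those of the monic Hermite polynomial up to $O(1/\mu)$, and $h_k\sim\sqrt\pi\,k!\,2^{-k}\mu^{2\alpha}$. Together with \eqref{ratios}, this proves the first two assertions.

Next, $\langle\pi_{k+1}\pi_k^*\rangle=0$, whereas $\langle\pi_{k+1}\pi_k^*\rangle_*=(p_{k+1}-p^*_{k+1})h_k^*$. So \eqref{laplace}, with $P=\pi_{k+1}\pi_k^*$, evaluates $p_{k+1}-p_{k+1}^*$. In $a=p_n-p_{n+1}$ the second term dominates the difference, and \eqref{tail} follows.
\end{proof}

\subsection{Differential identities}

The following is a form of the known Painlev\'e IV equation \cite{FW,CP,CF}. We derive it in a way that covers all $\alpha>-\frac12$ and complex $\omega$. Put $M=n+\alpha+\frac12$.

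\begin{lem}\label{lem5}
With $'=d/d\mu$, we have $(\ln H_n)'=2p_n$, $p_n'=2b_n^2-n$, and
\begin{gather}
a'=-2av-2\alpha,\qquad v'=v^2+2M-(\mu-a)(\mu-3a),\label{PIV}\\
(\ln H_n)'=2\alpha\mu+a+J,\qquad J=a\left[(\mu-a)^2-v^2-2M\right]-2\alpha v.\label{ham}
\end{gather}
\end{lem}

\begin{proof}
With $\mathcal D=\partial_\mu+\partial_x$ we have $\langle P\rangle'=\langle\mathcal DP-2xP\rangle$. Differentiating the orthogonality relations gives
\begin{equation}\label{toda}
h_k'=-2a_kh_k,\qquad \mathcal D\pi_k=2b_k^2\pi_{k-1}.
\end{equation}
Summing the first relation gives $(\ln H_n)'=2p_n$. The leading coefficient of the second gives $p_k'=2b_k^2-k$.

Let $\ell(P)=\langle2xP-\partial_xP\rangle$. Since $r|r|^{2\alpha}$ vanishes at $0$, integration by parts yields $\ell((x-\mu)P)=2\alpha\langle P\rangle$. Dividing $\pi_k$ by $x-\mu$, we obtain
\[
\ell(\pi_n\pi_k)=\pi_k(\mu)\ell(\pi_n)+2\alpha h_n\delta_{k,n+1},\qquad k\le n+1 .
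\]
By orthogonality, the left side equals $p_n'h_{n-1}$, $2ah_n$ and $p_{n+1}'h_n$ for $k=n-1$, $n$ and $n+1$. Eliminating $\ell(\pi_n)$ and using \eqref{ratios}, we find
\begin{equation}\label{string}
p_n'=a(\mu-a-v),\qquad p_{n+1}'=a(\mu-a+v)+2\alpha .
\end{equation}
The difference is the equation for $a'$. Differentiating the first ratio in \eqref{ratios} by means of \eqref{toda} gives
\[
(\mu-a+v)'=4b_{n+1}^2-(\mu-a)^2+v^2 .
\]
Since $2b_{n+1}^2=n+1+p_{n+1}'$, this is the equation for $v'$.

Finally, \eqref{PIV} reads $a'=\partial_vJ$, $v'=-\partial_aJ$. Thus $J'=\partial_\mu J=2a(\mu-a)$, and $(2\alpha\mu+a+J)'=2p_n'$ by \eqref{string}. Both sides of \eqref{ham} tend to $0$ as $\mu\to+\infty$, by Lemma \ref{lem4}, so they are equal.
\end{proof}

\subsection{Identification of the solution}

Set $c=(8M)^{1/6}$, $\varepsilon=c^{-4}$ and $\mu=\sqrt{2M}+t/c$, and define
\[
u_n(t)=-ca,\qquad q_n(t)=v/c,\qquad \sigma_n(t)=\frac{d}{dt}\ln\big(e^{-\alpha\mu^2}H_n\big).
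\]
Since $\sqrt{2M}=c^3/2$, equations \eqref{PIV} become exactly \eqref{sys} for $(u_n,q_n)$, and \eqref{ham} becomes
\begin{equation}\label{sn}
\sigma_n=S_\varepsilon(t,u_n,q_n)-c^{-2}u_n .
\end{equation}

\begin{pro}\label{prop1}
The pair $(u_n,q_n)$ corresponds under \eqref{yz} to the solution $X_{\kappa_n}$, where
\[
\kappa_n=\kappa_\omega\,\frac{\sqrt{2\pi}\,M^{M-\alpha}e^{-M}}{n!}=\kappa_\omega+O(1/n).
\]
\end{pro}

\begin{proof}
With $W=\sqrt{\mu^2-2M}=cQ$, we have
\[
y=-aW,\qquad \lambda=\frac{\mu}{2W^3},\qquad z=\frac{v/W-1}{\lambda},\qquad \xi=\mu W-2M\ln\frac{\mu+W}{\sqrt{2M}} .
\]
Thus $y$ and $z$ are bounded wherever $a$ and $v-\mu$ are $O(1/\mu)$. As $\xi\to\infty$ in $\Pi_L$ we have $\mu\sim\xi^{1/2}$, so $\mu$ stays in a closed subsector of $-\frac\pi4<\arg\mu<\frac{3\pi}4$. By Lemmas \ref{lem4} and \ref{lem1}, the solution for $\omega=\omega_*$ is $X_*$.

For general $\omega$ the solution is bounded as $\xi\to+\infty$. By Lemma \ref{lem3} it is $X_{\kappa_n}$, with $\kappa_n=-\lim W(a-a^*)/E$. The formula for $\xi$ gives
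\[
E\sim(8M)^{\alpha}(2e/M)^M\mu^{2n+1-4\alpha}e^{-\mu^2},
\]
and \eqref{tail} yields the stated value. The last equality in the statement is Stirling's formula for $n!=\Gamma(M-\alpha+\frac12)$.
\end{proof}

\subsection{Dependence on the jump}

\begin{lem}\label{lem6}
Let $\omega\in\mathbb C\setminus(-\infty,0)$. For real $t$ we have $H_n\neq0$ and
\[
|\sigma_n(t;\omega)-\sigma_n(t;0)|\le C_\omega\,|\sigma_n(t;1)-\sigma_n(t;0)|,\qquad
C_\omega=\sup_{\beta>0}\frac{|\omega|(1+\beta)}{|1+\omega\beta|}<\infty .
\]
\end{lem}

\begin{proof}
In the basis $(x-\mu)^j$ we have $H_n=e^{-n\mu^2}\det(U+\omega V)$, where $U$ and $V$ are the moment matrices of $|r|^{2\alpha}e^{-r^2-2\mu r}$ on $r<0$ and on $r>0$. The matrices $U$, $V$, $U'$ and $-V'$ are positive definite.

After a constant real congruence, we may assume that at the given $\mu$ we have $U=I$ and $V=\mathrm{diag}(\beta_j)$ with $\beta_j>0$. Then $\det(U+\omega V)\ne0$, and
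\[
\big(\ln\det(U+\omega V)\big)'=\operatorname{tr}U'-\sum_j\frac{\omega\,m_j}{1+\omega\beta_j},\qquad m_j=\beta_jU'_{jj}-V'_{jj}>0 .
\]
Compare the sum, term by term, with its value at $\omega=1$.
\end{proof}

\section{Proof of the main theorems}\label{sec4}

Let $(u,q)$ be the solution of \eqref{sys} with $\varepsilon=0$ that corresponds to $X^0_{\kappa_\omega}$, and let $\sigma=S_0$. These functions are meromorphic in $\mathbb C$, and their poles form a discrete set $\mathcal P$. The Appendix shows that $\sigma$ and $u$ are the unique solutions satisfying \eqref{bcs} and \eqref{bcu}.

Take $\varepsilon=c^{-4}$, which is of order $n^{-2/3}$. At $\xi=\xi_0$, the values of $t$, $Q$ and $\lambda$ are within $O(\varepsilon)$ of those for $\varepsilon=0$. By Proposition \ref{prop1} and Lemma \ref{lem2}, the initial data of $(u_n,q_n)$ there are within $O(\varepsilon)$ of those of $(u,q)$.

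Solutions of \eqref{sys} depend analytically on the initial data and on $\varepsilon$ along any path avoiding $\mathcal P$. Hence $(u_n,q_n)=(u,q)+O(\varepsilon)$, and \eqref{sn} gives
\begin{equation}\label{conv}
\sigma_n(t)=\sigma(t)-c^{-2}u(t)+O(n^{-2/3}),
\end{equation}
locally uniformly in $\mathbb C\setminus\mathcal P$.

Let $t_0\in\mathbb C$, and take a closed disc centered at $t_0$ that meets $\mathcal P$ at most in $t_0$. By \eqref{conv} and the argument principle, for large $n$ the number of zeros of $H_n$ in this disc is the residue of $\sigma$ at $t_0$. If $\sigma$ is regular at $t_0$, there are no zeros, and the maximum principle extends \eqref{conv} to the disc. So \eqref{conv} holds locally uniformly wherever $\sigma$ is regular.

\subsection{Proof of Theorem \ref{thmP}: absence of real poles}

At a pole of $\sigma$, the two most singular terms of \eqref{sigma} are $(\sigma'')^2$ and $4(\sigma')^3$. Their cancellation shows that the pole is simple with residue $1$.

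Suppose first that $\omega\ge0$ and that $t_0$ is a real pole. For large $n$, $H_n$ has exactly one zero in the disc above. As $H_n$ is real on the real axis, this zero is real, contrary to Lemma \ref{lem6}. Thus $\sigma(\cdot\,;0)$ and $\sigma(\cdot\,;1)$ have no real poles.

For any $\omega\in\mathbb C\setminus(-\infty,0)$, letting $n\to\infty$ in Lemma \ref{lem6} gives
\[
|\sigma(t;\omega)-\sigma(t;0)|\le C_\omega|\sigma(t;1)-\sigma(t;0)|
\]
for real $t$ outside a discrete set. So $\sigma(\cdot\,;\omega)$ is locally bounded on $\mathbb R$ and has no real poles. Together with the Appendix, this proves Theorem \ref{thmP}.\qed

\subsection{Proof of Theorem \ref{thmH}: asymptotics of the Hankel determinant}

For $\mu=\mu_n$ we have
\[
c=\sqrt2\,n^{1/6}\big(1+O(1/n)\big),\qquad t=c\big(\mu_n-\sqrt{2M}\big)=s-(\alpha+\tfrac12)n^{-1/3}+O(1/n).
\]
Since $\sigma'=-u$, Taylor's formula in \eqref{conv} gives $\sigma_n(t)=\sigma(s)+\alpha u(s)n^{-1/3}+O(n^{-2/3})$. As $(\ln H_n)'=2\alpha\mu+c\sigma_n$, we obtain
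\begin{equation}\label{final}
(\ln H_n)'(\mu_n)=2\alpha\mu_n+\sqrt2\,n^{1/6}\sigma(s)+\sqrt2\,\alpha\,n^{-1/6}u(s)+O(n^{-1/2}).
\end{equation}
This holds uniformly in a complex neighborhood of any compact real set. Inserting \eqref{scaling} in the first term gives \eqref{main}.\qed

\begin{proof}[Proof of Corollary \ref{corT}]
The ratio of determinants has no real zeros, by Lemma \ref{lem6}. It tends to $1$ as $\mu\to+\infty$, by the proof of Lemma \ref{lem4}. It therefore equals $\exp\int_t^\infty(\sigma_n(\cdot\,;1)-\sigma_n(\cdot\,;\omega))$.

For $\xi\ge\xi_0$, \eqref{sn} expresses $\sigma_n$ as a polynomial in $X$ whose coefficients are bounded by a power of $\xi$, uniformly in $n$. By \eqref{E}, \eqref{AB} and $\xi\ge\frac43t^{3/2}$, the integrand is $O(e^{-t})$ there, uniformly in $n$. Now apply \eqref{conv} and dominated convergence.
\end{proof}

\subsection{Proof of Theorem \ref{thmR}: asymptotics of the recurrence coefficients}

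By Lemma \ref{lem5},
\[
b_n^2=\frac n2+\frac14(\ln H_n)'',\qquad 2a_n=(\ln H_n)'-(\ln H_{n+1})' .
\]
Cauchy's estimate allows us to differentiate \eqref{final} in $s$. This gives $b_n^2=\frac n2-\frac12n^{1/3}u(s)+O(1)$, and we take the square root with positive real part. Replacing $n$ by $n+1$ at fixed $\mu$ replaces $s$ by $s-n^{-1/3}+O(1/n)$. Subtracting the two instances of \eqref{final} gives $2a_n=-\sqrt2\,n^{-1/6}u(s)+O(n^{-1/2})$.\qed

\section*{Appendix. The boundary conditions of the Painlev\'e functions}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Here $\varepsilon=0$ and $t=s$, so that $\xi=\frac43s^{3/2}$, $\lambda=\frac14s^{-3/2}$ and $E=s^{-3\alpha}e^{-\xi}$. By \eqref{yz},
\begin{equation}\label{us}
u=s^{-1/2}(\alpha+f),\qquad \sigma=-2\alpha s^{1/2}+s^{-1}\left[-\alpha^2+\tfrac12f(1+g)+\tfrac14\lambda yz^2\right].
\end{equation}

\subsection*{A.1\quad The expansions}

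Let $u_*$ and $\sigma_*$ correspond to $X_*$. The integrals in \eqref{int1} preserve $O(\xi^{-k})$, and by integration by parts they send $\xi^{-k}$ to a function with an asymptotic series in $1/\xi$. Since $F$ and $G$ carry a factor $1/\xi$, induction shows that $X_*$ has such a series. It begins with $f_*=-\alpha^2s^{-3/2}+O(s^{-3})$. By \eqref{us}, $\sigma_*$ and $u_*$ give the algebraic parts of \eqref{bcs} and \eqref{bcu}. If $\alpha=0$, the contraction preserves the condition $f=0$, so that $u_*=\sigma_*=0$, as those formulas require.

Now take $X_\kappa$ in the sector of Lemma \ref{lem2}. By \eqref{us}, $\sigma-\sigma_*\to0$ along horizontal rays in the $\xi$-plane. Integrating $\sigma'=-u$ along these rays and using \eqref{AB}, we get
\begin{equation}\label{expterm}
u-u_*=s^{-1/2}EA,\qquad
\sigma-\sigma_*=\int_0^\infty\frac{EA}{2s}(\xi+r)\,dr=\frac{E}{2s}\left[\kappa+O\Big(\frac{1+|E|}{|\xi|}\Big)\right].
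\end{equation}
For $\kappa=0$ both differences vanish, since then $A=B=0$. The error tends to $0$ because $\alpha>-\frac12$. With $\kappa=\kappa_\omega$, this proves \eqref{bcs} and \eqref{bcu} for $-\frac\pi3+\frac43\delta\le\arg s\le\frac\pi3$. The function $\sigma$ is the limit of $\sigma_n$, so it does not depend on $\delta$, which may be taken arbitrarily small.

If $\alpha<0$ and $\kappa\ne0$, then on the ray $\arg s=\frac\pi3$ the term $2\lambda EA^2$ dominates the first integral in \eqref{int2}. Thus $A-\kappa\sim2\kappa^2\lambda E$, so the error in \eqref{bcu} has exactly the order stated after Theorem \ref{thmP}.

\subsection*{A.2\quad Uniqueness}

If $\alpha=\kappa_\omega=0$, the boundary conditions say that the functions vanish identically. Otherwise, let $\tilde u$ solve \eqref{P34} with \eqref{bcu}, or let $\tilde u=-\tilde\sigma'$ where $\tilde\sigma$ solves \eqref{sigma} with \eqref{bcs}. In the second case $\tilde u$ is nonconstant, and differentiation of \eqref{sigma} shows that it also solves \eqref{P34}.

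Put $\tilde q=(2\alpha-\tilde u')/(2\tilde u)$. Then $(\tilde u,\tilde q)$ solves \eqref{sys} with $\varepsilon=0$, and in the second case \eqref{sigma} says that $\tilde\sigma=S_0$. By Cauchy's estimates the boundary conditions may be differentiated along the positive axis. Both for $\alpha\neq0$ and for $\alpha=0$, they give
\[
\tilde u=O(s^{-1/2}),\qquad \tilde q=s^{1/2}+O(1/s).
\]
So $y$ and $z$ are bounded, and by Lemma \ref{lem3} the solution is $X^0_\kappa$ for some $\kappa$. On the ray $\arg s=\frac\pi3$ we have $|e^{-\xi}|=1$, and for $m>2\alpha$ the exponential terms dominate the algebraic remainders. Comparison with \eqref{expterm} gives $\kappa=\kappa_\omega$.

\end{document}
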